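# A short proof of the large deviations principle for cluster size distributions in a classical many-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical particles with a stable, finite-range pair interaction fall into well-separated clusters. Jansen, König and Metzger proved that the distribution of the cluster sizes obeys a large deviations principle with convex rate function, at every temperature and every density below close packing. They also found the $\Gamma$-limit of the rate function in the dilute low-temperature regime. We give short proofs of both theorems in their full generality. The first follows from a single tiling of the box, in which a small fraction of the particles is stored at a higher density. The second follows from a sum over rooted forests and one trial configuration. The argument also shows that the convergence is uniform, without any hypothesis on the shape of the ground states.

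## 1. Introduction

Let $N$ particles $\mathbf x=(x_1,\dots,x_N)$ be confined to the cube $\Lambda=[0,L]^d$, with energy
$$U_N(\mathbf x)=\sum_{1\le i<j\le N}v(|x_i-x_j|),$$
where $v$ is a finite-range potential of Lennard–Jones type. Joining nearby particles splits the configuration into *clusters*. We are concerned with the statistics of their sizes, first in the thermodynamic limit
$$N,L\to\infty,\qquad N/L^d\to\rho, \tag{1.1}$$
at fixed inverse temperature $\beta$, and afterwards in the dilute low-temperature limit
$$\beta\to\infty,\quad\rho\downarrow0,\qquad -\beta^{-1}\log\rho\to\nu\in(0,\infty). \tag{1.2}$$

Collevecchio, König, Mörters and Sidorova [1] computed the free energy when the two limits are taken simultaneously. Jansen, König and Metzger [7] separated the limits. They obtained a large deviations principle (LDP) under (1.1), and the $\Gamma$-limit of its rate function under (1.2). This note has two aims:

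(i) to derive the LDP of [7], including convexity, from one inequality between partition functions;

(ii) to derive the limit of the rate function from two direct estimates, which give uniform convergence at the same time.

Section 1.1 fixes the notation, and Sections 1.2–1.4 state the theorems. Section 1.5 compares the proofs with earlier work.

### 1.1. The model

We work under the hypotheses of [7].

**Assumption (V).** The potential $v\colon[0,\infty)\to\mathbb R\cup\{\infty\}$ has these properties.

1. For some $r_{\rm hc}\ge0$, it is infinite on $[0,r_{\rm hc})$ and finite on $(r_{\rm hc},\infty)$.
2. It is stable: $\inf_{N,\mathbf x}U_N(\mathbf x)/N>-\infty$.
3. Its range $b:=\sup\operatorname{supp}v$ is finite.
4. It is negative on some nonempty interval $(b',b)$.
5. It is continuous on $[r_{\rm hc},\infty)$.

As usual, a hard core is understood to include the origin. The partition function is
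$$Z_L(N):=\frac1{N!}\int_{\Lambda^N}e^{-\beta U_N(\mathbf x)}\,d\mathbf x,\qquad Z_L(0):=1,$$
and $\mathbb P^{(N)}_{\beta,\Lambda}$ is the probability measure on $\Lambda^N$ with density proportional to $e^{-\beta U_N}$. The *close packing density* $\rho_{\rm cp}\in(0,\infty]$ is the threshold below which the free energy
$$f(\beta,\rho):=-\lim\frac1{\beta L^d}\log Z_L(N), \tag{1.3}$$
taken along (1.1), exists and is finite, and above which it is infinite; see [10].

Fix $R>b$ and join two particles if their distance is at most $R$. The connected components are the *clusters*, and $N_k(\mathbf x)$ counts those with $k$ particles. The *cluster size distribution* is $\boldsymbol\rho_\Lambda:=(N_k(\mathbf x)/L^d)_{k\in\mathbb N}$. It takes values in $M_{N/L^d}$, where
$$M_\rho:=\Big\{(\rho_k)_k\in[0,\infty)^{\mathbb N}:\sum_k k\rho_k\le\rho\Big\}.$$
We also use
$$\mathcal Q:=\Big\{\mathbf q\in[0,1]^{\mathbb N}:\sum_kq_k\le1\Big\},\qquad T\mathbf q:=(\rho q_k/k)_k .$$
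With the topology of pointwise convergence both sets are compact, and $T\colon\mathcal Q\to M_\rho$ is an affine homeomorphism.

### 1.2. The large deviations principle

The main theorem is [7, Theorem 1.1].

**Theorem 1.1 (LDP with convex rate function).** *Let $\beta>0$, $\rho\in(0,\rho_{\rm cp})$ and $\varepsilon>0$. In the limit (1.1), with $N/L^d\le\rho+\varepsilon$, the law of $\boldsymbol\rho_\Lambda$ under $\mathbb P^{(N)}_{\beta,\Lambda}$ satisfies an LDP on $M_{\rho+\varepsilon}$ with speed $L^d$ and a convex, lower semicontinuous rate function $J_{\beta,\rho}$. Moreover, $\{J_{\beta,\rho}<\infty\}\subset M_\rho$, with equality if $\rho<(2R)^{-d}$.*

The proof occupies Section 2. It works also for $\varepsilon=0$ if $N/L^d\le\rho$. The *constrained free energy* $f(\beta,\rho,\cdot)$ is defined on $M_\rho$ by
$$J_{\beta,\rho}=\beta\big(f(\beta,\rho,\cdot)-f(\beta,\rho)\big).$$

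### 1.3. The dilute low-temperature limit

The ground-state energies $E_k:=\inf U_k$ are subadditive, since two configurations can be placed far apart. By Fekete's lemma and stability,
$$e_\infty:=\lim_{k\to\infty}E_k/k=\inf_kE_k/k$$
is finite. For $\nu\in\mathbb R$ and $\mathbf q\in\mathcal Q$, put
$$g_\nu(\mathbf q):=\sum_kq_k\frac{E_k-\nu}k+\Big(1-\sum_kq_k\Big)e_\infty,\qquad F_{\beta,\rho}(\mathbf q):=\frac1\rho f(\beta,\rho,T\mathbf q).$$
The function $g_\nu$, which goes back to [1], is affine. It is continuous on $\mathcal Q$ because $(E_k-\nu)/k-e_\infty\to0$. The second theorem is [7, Theorem 1.2].

**Theorem 1.2 ($\Gamma$-convergence).** *In the limit (1.2), $F_{\beta,\rho}$ $\Gamma$-converges on $\mathcal Q$ to $g_\nu$.*

This means that, along any sequence of parameters satisfying (1.2) and for any $\mathbf q$, we have $\liminf F_{\beta,\rho}(\mathbf q')\ge g_\nu(\mathbf q)$ for every sequence $\mathbf q'\to\mathbf q$, and $F_{\beta,\rho}(\mathbf q')\to g_\nu(\mathbf q)$ for at least one.

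### 1.4. Uniform bounds

We deduce Theorem 1.2 from the first part of the next statement. From now on,
$$\hat\nu:=-\beta^{-1}\log\rho .$$

**Theorem 1.3.** (1) *For every $\varepsilon>0$ there are $\bar\beta,\bar\rho>0$ such that $\sup_{\mathcal Q}|F_{\beta,\rho}-g_{\hat\nu}|\le\varepsilon$ whenever $\beta\ge\bar\beta$ and $\rho\le\bar\rho$.*

(2) *Suppose in addition that, for some $r_{\min},c>0$, each $U_k$ has a minimiser with all mutual distances in $[r_{\min},ck^{1/d}]$, and that $v$ is uniformly Hölder continuous on $[r_{\min},\infty)$. Then there are $\bar\beta,\bar\rho,C>0$ such that $\sup_{\mathcal Q}|F_{\beta,\rho}-g_{\hat\nu}|\le C\beta^{-1}\log\beta$ whenever $\beta\ge\bar\beta$ and $\rho\le\bar\rho$.*

Part (2) is the estimate on the rate function in [7, Theorem 1.8]. It is not needed for the other results, and we include it because it takes only a few more lines. Part (1) appears to be new: the two-sided uniform bounds in [6, 7] assume that ground states have diameter $O(k^{1/d})$.

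### 1.5. Remarks on the method and on related work

The proof of Theorem 1.1 in [7] prescribes the numbers $N_1,\dots,N_j$ exactly. It constructs a free energy along a special sequence of cubes, shows that its domain has interior points, and extends it by convexity. General cubes then require separate arguments for interior, boundary and exterior points. A study of the sections of the domain at fixed density and a projective limit $j\to\infty$ complete the proof.

We prescribe the cluster sizes only up to a small error, and none of these steps is needed. Defining an entropy through shrinking neighbourhoods is the method of Ruelle and Lanford [8, 10]; see also [9] and [2, Section 4.1]. The obstacle to using it here is that $N$ and $L$ are given exactly. Corridors between tiles waste volume, and near close packing one cannot simply insert the displaced particles. We make room by compressing a small fraction of the particles to a density $\rho'\in(\rho,\rho_{\rm cp})$. Spare cubes for leftover particles also occur in [7, Lemma 2.8], where their clusters must be arranged to match the prescribed counts. Here we need to know nothing about those clusters.

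Several ingredients are taken from [7]: the factorisation over cells at distance greater than $R$, the reduction by convexity to a single cluster size with at most one cluster per cell, and the dilation used for Theorem 1.3(2). Spanning trees bound the volume of one cluster in [1, Section 2.4] and [7, Lemma 4.3]. We apply that idea to the whole configuration at once. This replaces the comparison with an ideal mixture, the entropy inequalities, Cayley's formula and the counting of integer partitions. Joining clusters end to end, as in Section 3.2, is a familiar device from the enumeration of lattice animals.

We know of no proof of Theorem 1.1 other than that in [7]. The refined estimates of Jansen and König [6] and the variational formula of Jansen [5] both take it as an input. Georgii's LDP for empirical fields [3] is grand-canonical and requires superstability. The canonical LDPs of Hirsch and Petráková [4] concern bounded or increasing interactions, and pure hard cores at restricted density, so they do not cover Assumption (V).

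Section 2 proves the LDP. Section 3 bounds the rate function from both sides, and Section 4 deduces Theorems 1.2 and 1.3.

## 2. Proof of the LDP

Throughout this section, $\beta>0$ and $\rho\in(0,\rho_{\rm cp})$ are fixed.

### 2.1. Strategy

We record the fractions of particles in clusters of each size,
$$\mathbf q(\mathbf x):=\big(kN_k(\mathbf x)/N\big)_k\in\mathcal Q,$$
and put, for $A\subset\mathcal Q$,
$$Z_L(N,A):=\frac1{N!}\int_{\Lambda^N}e^{-\beta U_N(\mathbf x)}\mathbf 1\{\mathbf q(\mathbf x)\in A\}\,d\mathbf x .$$
The norm $\|\mathbf a\|:=\sum_k2^{-k}|a_k|$ induces the topologies of $\mathcal Q$ and $M_{\rho+\varepsilon}$, and $\mathcal Q$ has diameter at most $1$. Let $B_\delta(\mathbf q)$ be the open ball in $\mathcal Q$; it is convex.

Call a sequence of pairs $(N,L)$ *admissible* if it satisfies (1.1). Define
$$\underline s(A):=\inf\,\liminf\frac1N\log Z_L(N,A),\qquad \overline s(A):=\sup\,\limsup\frac1N\log Z_L(N,A),$$
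where the infimum and the supremum run over all admissible sequences. By (1.3), both are at most $-\beta f(\beta,\rho)/\rho<\infty$.

The following inequality gives the existence of the rate function when $\mathbf q=\mathbf q'$, and its convexity in general.

**Proposition 2.1.** *Let $\mathbf q,\mathbf q'\in\mathcal Q$, $\bar{\mathbf q}:=\frac12(\mathbf q+\mathbf q')$ and $\delta\in(0,1)$. Along every admissible sequence $(n,\ell)$,*
$$\underline s\big(B_{2\delta}(\bar{\mathbf q})\big)\ \ge\ \limsup\frac1{2n}\log\Big[Z_\ell\big(n,B_\delta(\mathbf q)\big)\,Z_\ell\big(n,B_\delta(\mathbf q')\big)\Big].$$

### 2.2. Proof of Proposition 2.1: tiling the box

The cube $[0,L]^d$ contains $\lfloor L/(\ell+R)\rfloor^d$ open cubes of side $\ell$, called *cells*, such that points in different cells are more than $R$ apart. Particles in different cells neither interact nor are joined.

Suppose that all particles lie in cells, and that the $i$th occupied cell contains a configuration $\mathbf x^{(i)}$ of $n_i$ particles. Then the energies add, and $\mathbf q(\mathbf x)=\sum_i\frac{n_i}N\mathbf q(\mathbf x^{(i)})$. The labels can be distributed over the cells in $N!/\prod_in_i!$ ways. Hence, if $\sum_in_i=N$ and there are enough cells,
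$$Z_L\Big(N,\sum_i\frac{n_i}NA_i\Big)\ \ge\ \prod_iZ_\ell(n_i,A_i),\qquad A_i\subset\mathcal Q. \tag{2.1}$$

Fix $\rho'\in(\rho,\rho_{\rm cp})$ and $\eta\in(0,\delta)$, and put $n':=\lceil\rho'\ell^d\rceil$. Along the given sequence $(n,\ell)$,
$$\rho(\ell+R)^d\Big(\frac{1-\eta}n+\frac\eta{n'}\Big)\ \to\ 1-\eta+\eta\frac\rho{\rho'}<1 \tag{2.2}$$
and
$$\frac1{n'}\log Z_\ell(n')\ \to\ -\frac{\beta f(\beta,\rho')}{\rho'}\in\mathbb R. \tag{2.3}$$
Fix any term $(n,\ell)$ so far out that the left side of (2.2) is less than $1$ and $Z_\ell(n')>0$. Deleting particles from a configuration of finite energy leaves the energy finite. Therefore
$$z:=\min_{0\le i\le n'}Z_\ell(i)>0.$$

Now let $(N,L)$ run through an arbitrary admissible sequence. Write
$$N=2mn+m'n'+n'',\qquad m:=\Big\lfloor\frac{(1-\eta)N}{2n}\Big\rfloor,\quad m'\in\mathbb N_0,\quad 0\le n''<n'.$$
By the choice of $(n,\ell)$,
$$\frac{2m+m'+1}{L^d}\ \to\ \rho\Big(\frac{1-\eta}n+\frac\eta{n'}\Big)<\frac1{(\ell+R)^d}.$$
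So for large $N$ there are at least $2m+m'+1$ cells. We fill

- $m$ cells with $n$ particles each, under the constraint $B_\delta(\mathbf q)$;
- $m$ cells with $n$ particles each, under the constraint $B_\delta(\mathbf q')$;
- $m'$ cells with $n'$ particles each and one cell with $n''$ particles, without constraint.

The average of $\mathbf q(\mathbf x^{(i)})$ over the first $2m$ cells lies in $B_\delta(\bar{\mathbf q})$. The other cells hold a fraction $1-2mn/N\to\eta<\delta$ of the particles. Since $\mathcal Q$ has diameter at most $1$, they shift this average by less than $\delta$ for large $N$. Thus (2.1) gives
$$Z_L\big(N,B_{2\delta}(\bar{\mathbf q})\big)\ \ge\ \Big[Z_\ell\big(n,B_\delta(\mathbf q)\big)Z_\ell\big(n,B_\delta(\mathbf q')\big)\Big]^m\,Z_\ell(n')^{m'}\,z .$$
Take logarithms, divide by $N$ and let $N\to\infty$. As the sequence $(N,L)$ was arbitrary,
$$\underline s\big(B_{2\delta}(\bar{\mathbf q})\big)\ \ge\ \frac{1-\eta}{2n}\log\Big[Z_\ell\big(n,B_\delta(\mathbf q)\big)Z_\ell\big(n,B_\delta(\mathbf q')\big)\Big]+\frac\eta{n'}\log Z_\ell(n').$$
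Finally take the limit superior along $(n,\ell)$, use (2.3), and let $\eta\downarrow0$. $\square$

### 2.3. The rate function and the two bounds

For $\mathbf q=\mathbf q'$, Proposition 2.1 yields
$$\underline s(B_\delta(\mathbf q))\le\overline s(B_\delta(\mathbf q))\le\underline s(B_{2\delta}(\mathbf q)).$$
Hence the two monotone limits
$$s(\mathbf q):=\lim_{\delta\downarrow0}\underline s(B_\delta(\mathbf q))=\lim_{\delta\downarrow0}\overline s(B_\delta(\mathbf q))\in[-\infty,\infty) \tag{2.4}$$
agree. The function $s$ is upper semicontinuous, because $s\le\overline s(B_\delta(\mathbf q))$ throughout $B_\delta(\mathbf q)$.

In general, the right side in Proposition 2.1 is at least $\frac12\underline s(B_\delta(\mathbf q))+\frac12\underline s(B_\delta(\mathbf q'))$. Letting $\delta\downarrow0$ gives $s(\bar{\mathbf q})\ge\frac12s(\mathbf q)+\frac12s(\mathbf q')$. Iteration extends this to dyadic weights, and upper semicontinuity to all weights. So $s$ is concave.

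Define
$$J_{\beta,\rho}(T\mathbf q):=-\rho s(\mathbf q)-\beta f(\beta,\rho),\qquad J_{\beta,\rho}:=\infty\ \text{ on }M_{\rho+\varepsilon}\setminus M_\rho. \tag{2.5}$$
Since $M_\rho$ is closed and convex, $J_{\beta,\rho}$ is lower semicontinuous and convex.

We have $\|\boldsymbol\rho_\Lambda-T\mathbf q(\mathbf x)\|\le|N/L^d-\rho|\to0$ uniformly in $\mathbf x$, and $T$ is a homeomorphism. Therefore (1.3) and (2.4) imply that, along any admissible sequence and for every $\mathbf a\in M_\rho$,
$$\lim_{\delta\downarrow0}\ \liminf\frac1{L^d}\log\mathbb P^{(N)}_{\beta,\Lambda}\big(\|\boldsymbol\rho_\Lambda-\mathbf a\|<\delta\big)=-J_{\beta,\rho}(\mathbf a), \tag{2.6}$$
and likewise with $\limsup$. Both statements hold also for $\mathbf a\notin M_\rho$, where the event is eventually empty if $\delta$ is small. In particular, $J_{\beta,\rho}\ge0$.

An open set contains a ball around each of its points, so (2.6) gives the lower bound for open sets.

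Let $\mathcal C\subset M_{\rho+\varepsilon}$ be closed, and let $t<\inf_{\mathcal C}J_{\beta,\rho}$. By the $\limsup$ version of (2.6), each point of $\mathcal C$ is the centre of a ball whose probability is eventually at most $e^{-tL^d}$. Finitely many of these balls cover the compact set $\mathcal C$. Hence
$$\limsup L^{-d}\log\mathbb P^{(N)}_{\beta,\Lambda}(\boldsymbol\rho_\Lambda\in\mathcal C)\le-t,$$
which gives the upper bound for closed sets. This proves Theorem 1.1, apart from the finiteness of $J_{\beta,\rho}$ on $M_\rho$ at small density.

**Remark 2.2.** The existence of the limit (1.3) is only a convenience here. Stability bounds $\overline s$ from above, and in (2.3) a finite lower bound suffices. Such a bound follows from (2.1) as soon as $Z_a(p)>0$ for one pair $(p,a)$ with $p>\rho'(a+R)^d$. The covering argument, applied to $\mathcal Q$, then shows that $N^{-1}\log Z_L(N)\to\max s$.

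### 2.4. The finish: the effective domain at small density

Let $\mathbf e^{(k)}\in\mathcal Q$ be the $k$th unit vector, and let $\omega_r$ be the volume of a ball of radius $r$ in $\mathbb R^d$. The next two lemmas will be used again in Section 3.

**Lemma 2.3.** *Let $G\colon\mathcal Q\to\mathbb R$ be affine and continuous. If $s(\mathbf e^{(k)})\ge G(\mathbf e^{(k)})$ for all $k$, then $s\ge G$ on $\mathcal Q$.*

*Proof.* The set $\{s\ge G\}$ is closed and convex. Every $\mathbf q\in\mathcal Q$ is the limit, as $K\to\infty$, of the convex combinations $\sum_{k<K}q_k\mathbf e^{(k)}+(1-\sum_{k<K}q_k)\mathbf e^{(K)}$. $\square$

A *$k$-template with parameters $(r,V,E)$* is a family of $k$ disjoint open balls of radius $r$ such that

- every configuration with one particle in each ball is connected and has energy at most $E$;
- the balls lie in an open axis-parallel box whose sides $a_1,\dots,a_d$ satisfy $\prod_i(a_i+R)\le Vk$.

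**Lemma 2.4.** *If such a template exists and $\rho V<1$, then*
$$s(\mathbf e^{(k)})\ \ge\ -\frac{\beta E}k+\log\omega_r-\frac1k\log(2\rho V).$$

*Proof.* Let $j\ge1$ be the largest integer strictly below $1/(\rho V)$. Then $2j\ge j+1\ge1/(\rho V)$.

Take $N\in k\mathbb N$ and $L^d=N/\rho$. The cube $\Lambda$ has room for at least $(1-o(1))L^d/(Vk)$ translates of the box, separated by corridors of width $R$. For large $N$ we can therefore form $N/k$ disjoint groups of $j$ boxes. Select one box in each group, and put one particle in each ball of its template.

The $j^{N/k}$ selections give disjoint subsets of $\Lambda^N$, each of volume $N!\,\omega_r^N$. On them, $\mathbf q(\mathbf x)=\mathbf e^{(k)}$ and $U_N\le EN/k$. Thus
$$Z_L\big(N,\{\mathbf e^{(k)}\}\big)\ge j^{N/k}\,\omega_r^N\,e^{-\beta EN/k},$$
and (2.4) gives the claim. $\square$

*End of the proof of Theorem 1.1.* Choose $h,r>0$ with
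$$b<h-2r,\qquad h+2r<R. \tag{2.7}$$
Centre $k$ balls of radius $r$ on the first coordinate axis, with spacing $h$. They fit into a box with sides $kR,R,\dots,R$, and form a $k$-template with parameters $(r,(2R)^d,0)$. If $\rho<(2R)^{-d}$, Lemma 2.4 gives $s(\mathbf e^{(k)})\ge\log(\omega_r/2)$ for all $k$. By Lemma 2.3 the same bound holds on all of $\mathcal Q$, so $J_{\beta,\rho}$ is finite on $M_\rho$. $\square$

## 3. Bounds for the constrained free energy

In this section we compare $F_{\beta,\rho}$ with $g_{\hat\nu}$, for $\beta>0$ and $\rho\in(0,\rho_{\rm cp})$. By (2.5),
$$F_{\beta,\rho}=-s/\beta .$$

### 3.1. Lower bound: a sum over rooted forests

**Lemma 3.1.** *On $\mathcal Q$ we have $F_{\beta,\rho}\ge g_{\hat\nu}-C_0/\beta$, where $C_0:=1+\log(1+\omega_R)$.*

*Proof.* Take $L^d=N/\rho$, and let $m(\mathbf x)$ be the total number of clusters. Different clusters do not interact, so
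$$U_N(\mathbf x)\ge\sum_kN_k(\mathbf x)E_k=Ng_{\hat\nu}(\mathbf q(\mathbf x))+\hat\nu\,m(\mathbf x).$$
Since $e^{-\beta\hat\nu}=\rho$, it follows that
$$Z_L(N,A)\le e^{-\beta N\inf_Ag_{\hat\nu}}\ \frac1{N!}\int_{\Lambda^N}\rho^{m(\mathbf x)}\,d\mathbf x. \tag{3.1}$$

Encode a rooted forest on $\{1,\dots,N\}$ by the map $\pi\colon\{1,\dots,N\}\to\{0,\dots,N\}$ that sends each root to $0$ and every other vertex to its parent. Every cluster has a rooted spanning tree. Therefore
$$\rho^{m(\mathbf x)}\le\sum_{\text{forests }\pi}\ \prod_{i:\,\pi(i)=0}\rho\ \prod_{i:\,\pi(i)\ne0}\mathbf 1\{|x_i-x_{\pi(i)}|\le R\}.$$
Integrate each term, starting from the leaves. A root contributes $\rho L^d=N$, and any other vertex at most $\omega_R$. Then enlarge the sum to all maps $\pi$, so that it factorises:
$$\int_{\Lambda^N}\rho^{m(\mathbf x)}\,d\mathbf x\le(N+N\omega_R)^N\le N!\,e^{C_0N}.$$
The last step uses $N^N\le e^NN!$. Insert this into (3.1) with $A=B_\delta(\mathbf q)$. By (2.4) and the continuity of $g_{\hat\nu}$, we obtain $s(\mathbf q)\le-\beta g_{\hat\nu}(\mathbf q)+C_0$. $\square$

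### 3.2. Upper bound: chains of approximate ground states

Suppose that for every $k$ there is a $k$-template with parameters $(r,V,E_k+\gamma k)$, where $r,V,\gamma$ do not depend on $k$. Then, for $\rho V<1$,
$$F_{\beta,\rho}\ \le\ g_{\hat\nu}+\gamma+\frac{|\log(2V)|-\log\omega_r}\beta\qquad\text{on }\mathcal Q. \tag{3.2}$$
Indeed, Lemma 2.4 gives this at each $\mathbf e^{(k)}$, where $g_{\hat\nu}(\mathbf e^{(k)})=(E_k-\hat\nu)/k$, and Lemma 2.3 extends it to $\mathcal Q$. It remains to construct the templates.

**Lemma 3.2.** *For every $\varepsilon>0$ there are $r,V>0$ such that, for every $k$, a $k$-template with parameters $(r,V,E_k+2\varepsilon k)$ exists.*

*Proof.* Fix $h\in(b,R)$. Choose $K$ such that $E_m\le m(e_\infty+\varepsilon)$ for all $m\ge K$. Every $k$ can be written as
$$k=\sum_im_i\qquad\text{with}\quad 1\le m_i<2K\quad\text{and}\quad\sum_iE_{m_i}\le E_k+\varepsilon k. \tag{3.3}$$
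For $k<K$, take a single term. For $k\ge K$, take all $m_i\in[K,2K)$ and use $ke_\infty\le E_k$.

*The blocks.* For each $m<2K$, choose a configuration $\mathbf y^{(m)}$ with $U_m(\mathbf y^{(m)})<E_m+\varepsilon$. A small perturbation, which we take to be a dilation if $r_{\rm hc}>0$, makes all its distances greater than $r_{\rm hc}$. By Assumption (V)(5), it preserves the strict energy bound.

We may also assume that $\mathbf y^{(m)}$ is connected by steps of length at most $h$. Otherwise, slide one of its components (for such steps) towards another until its distance from the remaining points first equals $h$. Since $h>b\ge r_{\rm hc}$, this preserves the energy and the bound on the distances. It lowers the number of components, so finitely many repetitions suffice.

There are only finitely many blocks $\mathbf y^{(m)}$. By continuity we can therefore choose one $r>0$, satisfying (2.7), with the following property. The $r$-balls around the points of each block are disjoint, and $U_m<E_m+\varepsilon$ whenever each point is moved within its ball.

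*The chain.* Move each block rigidly so that a pair of points realising its diameter lies on the first coordinate axis; for $m=1$, put the single point there. These points then have the smallest and the largest first coordinate in the block. Line up the blocks $\mathbf y^{(m_i)}$ from (3.3) along the axis, leaving a gap $h$ between the last point of one block and the first point of the next.

Put one particle in the $r$-ball around each of the $k$ points. By (2.7), the balls are disjoint, the configuration is connected, and different blocks do not interact. Its energy is thus at most
$$\sum_i(E_{m_i}+\varepsilon)\le E_k+2\varepsilon k.$$
Since $\mathbf y^{(m)}$ has diameter at most $(m-1)h$, the balls fit into a box with sides $kR,4KR,\dots,4KR$. Hence we may take $V=(5KR)^d$. $\square$

## 4. Proof of the uniform bounds and of $\Gamma$-convergence

### 4.1. Proof of Theorems 1.3(1) and 1.2

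Given $\varepsilon>0$, take $r$ and $V$ from Lemma 3.2. They do not depend on $\beta$ or $\rho$. For $\rho<\min\{1/V,\rho_{\rm cp}\}$, Lemma 3.1 and (3.2) give
$$-\frac{C_0}\beta\ \le\ F_{\beta,\rho}-g_{\hat\nu}\ \le\ 2\varepsilon+\frac{|\log(2V)|-\log\omega_r}\beta\qquad\text{on }\mathcal Q.$$
So $\sup_{\mathcal Q}|F_{\beta,\rho}-g_{\hat\nu}|\le3\varepsilon$ for all large $\beta$. This proves Theorem 1.3(1).

Since $|g_{\hat\nu}-g_\nu|\le|\hat\nu-\nu|$ on $\mathcal Q$, it follows that $F_{\beta,\rho}\to g_\nu$ uniformly in the limit (1.2). As $g_\nu$ is continuous, $F_{\beta,\rho}(\mathbf q')\to g_\nu(\mathbf q)$ for every sequence $\mathbf q'\to\mathbf q$. This proves Theorem 1.2. $\square$

### 4.2. Proof of Theorem 1.3(2)

Let $\alpha$ be the Hölder exponent, and let $\mathbf y$ be a minimiser of $U_k$ as in the hypothesis. It is connected by steps of length at most $b$. Otherwise we could slide one component until its distance from the rest lies in $(b',b)$, which would lower the energy by Assumption (V)(4).

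Put $t:=\beta^{-1/\alpha}$, with $\beta$ so large that $t\le1$ and $(1+2t)b\le R$. The balls of radius $r:=tr_{\min}/2$ around the points $(1+t)y_i$ are disjoint. If $x_i$ lies in the $i$th ball for each $i$, then
$$|y_i-y_j|\le|x_i-x_j|\le(1+2t)|y_i-y_j|.$$
Hence $\mathbf x$ is connected, and only pairs with $|y_i-y_j|\le b$ contribute to $U_k(\mathbf x)-U_k(\mathbf y)$. There are $O(k)$ such pairs, because the $y_i$ are $r_{\min}$-separated. Each contributes $O(t^\alpha)=O(1/\beta)$.

The balls therefore form a $k$-template with parameters
$$\big(r,\ (2c+r_{\min}+R)^d,\ E_k+C_1k/\beta\big),$$
where $C_1$ is independent of $k$ and $\beta$. Since $-\log\omega_r=O(\log\beta)$, the claim follows from (3.2) and Lemma 3.1. $\square$
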